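# Clusters of bubbles for the perturbed Moser–Trudinger equation on arbitrary planar domains

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain with Dirichlet eigenvalues $\lambda_1<\lambda_2\le\dots$, and fix $\lambda>0$. We study
$$-\Delta u=g_\varepsilon(u):=\lambda u\,e^{u^2+|u|^{1+\varepsilon}}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega \tag{$P_\varepsilon$}$$
as $\varepsilon\to0$. The energy is $J_\varepsilon(u)=\frac12\int|\nabla u|^2-\int G_\varepsilon(u)$, where $G_\varepsilon(s)=\int_0^sg_\varepsilon$. A critical point of a function on $\Omega$ is called *stable* if it is isolated and the gradient has nonzero degree there.

### Known results

For $\lambda<\lambda_1$, Adimurthi [1] found a positive ground state, and Adimurthi and Yadava [2] found a nodal solution when $\varepsilon>0$.

The best blow-up result on general domains known to us is due to Grossi, Mancini, Naimen and Pistoia [9]. They take $\lambda<\lambda_1$ and a positive solution $u_0$ of $(P_0)$, and assume:

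* **(A1)** $u_0$ is nondegenerate;
* **(A2)** $u_0$ has a stable critical point $x_0$ with $u_0(x_0)>\frac12$.

For small $\varepsilon>0$ they attach to $u_0$ **one** bubble of the opposite sign at $x_0$. They conjecture that blow-up is impossible if $u_0(x_0)\le\frac12$. The equation is odd, and we normalize the weak limit to be $u_0$, where [9] uses $-u_0$.

The results with several bubbles over a nonzero limit use symmetry. Grossi and Naimen [10] and Naimen [14] analysed radial solutions in a disc. In that class, [14] proves that $|u_0(0)|\ge\frac12$ is necessary as $\varepsilon\downarrow0$, and that as $\varepsilon\uparrow0$ there is at most one bubble and $|u_0(0)|\le\frac12$. Martinazzi, Thizy and Vétois [12] built clusters for the different equation $-\Delta u=\lambda hue^{u^2}$, on symmetric domains and with a varying weight $h$.

### New results

Let $u_0$ solve $(P_0)$, and let $x_1,\dots,x_k\in\Omega$ be **not necessarily distinct** points with $u_0(x_i)\ne0$. Put $\sigma_i=-\operatorname{sgn}u_0(x_i)$. We say that solutions $u_\varepsilon$ of $(P_\varepsilon)$ form a *$k$-bubble family over $u_0$ at $(x_1,\dots,x_k)$* if the following hold.

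1. $u_\varepsilon\to u_0$ weakly in $H^1_0$ and in $C^1_{\rm loc}(\overline\Omega\setminus\{x_1,\dots,x_k\})$, and $\|\nabla u_\varepsilon\|_2^2\to\|\nabla u_0\|_2^2+4\pi k$.
2. There are $\xi_i\to x_i$, $\beta_i\to\infty$ and $\delta_i\to0$ such that $\beta_i^\varepsilon\to2|u_0(x_i)|$, $|\xi_i-\xi_j|/\delta_i\to\infty$ for $i\ne j$, and
$$\beta_i\big(\sigma_iu_\varepsilon(\xi_i+\delta_iz)-\beta_i\big)\to-\log(1+|z|^2)\quad\text{locally uniformly.}$$
3. If $u_0>0$, then for small $|\varepsilon|$ the $u_\varepsilon$ are uniformly bounded above and have exactly $k+1$ nodal domains.

For $\lambda<\lambda_1$, let $\mathcal M$ be the set of positive ground states, that is, positive minimizers of $J_0$ on its Nehari manifold. The first theorem removes both the nondegeneracy and the stability hypotheses, and gives any number of bubbles.

**Theorem 1.** *Let $\Omega$ be any smooth bounded domain, $0<\lambda<\lambda_1$ and $k\ge1$. Consider either of the following cases.*

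*(a) $\varepsilon>0$, and $\max u>\frac12$ for all $u\in\mathcal M$. The latter always holds if $\lambda\le e^{-3/4}\lambda_1$.*

*(b) $\varepsilon<0$, and $\max u<\frac12$ for all $u\in\mathcal M$. The latter always holds if $\lambda$ is close to $\lambda_1$.*

*Then for all small $|\varepsilon|$, $(P_\varepsilon)$ has a solution $u_\varepsilon$ with exactly $k+1$ nodal domains. Every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon$ is a $k$-bubble family over some $u_0\in\mathcal M$, at global maximum points of $u_0$.*

The second theorem prescribes the limit and the points. Recall the critical groups $C_*(J,u_0)=H_*(J^c\cap U,\,J^c\cap U\setminus\{u_0\})$, where $J^c=\{J\le J(u_0)\}$, $U$ is a small neighbourhood of $u_0$, and the coefficients lie in a field.

**Theorem 2.** *Let $\lambda>0$. Let $u_0$ be an isolated, possibly sign-changing, solution of $(P_0)$ with $C_*(J_0,u_0)\ne0$. Let $x_1,\dots,x_k$ be stable critical points of $u_0$, with arbitrary repetitions.*

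*(a) If $|u_0(x_i)|>\frac12$ for all $i$, there is a $k$-bubble family over $u_0$ at $(x_1,\dots,x_k)$, defined for all small $\varepsilon>0$.*

*(b) If $0<|u_0(x_i)|<\frac12$ for all $i$, there is such a family for all small $\varepsilon<0$.*

A nondegenerate solution is isolated and has a nontrivial critical group. So [9, Theorem 1.1] is a special case of (a) with $k=1$. Under exactly (A1) and (A2), we obtain a cluster of every size at $x_0$, whether $x_0$ is a maximum or a saddle.

The third theorem shows that the threshold $\frac12$ is sharp on every domain. It proves the conjecture of [9], including the equality case under (A1), for families that blow up with one sign.

**Theorem 3.** *Let $u_0>0$ solve $(P_0)$ and let $x_0\in\Omega$. Along a sequence $0\le\varepsilon\to0$, let $u_\varepsilon$ solve $(P_\varepsilon)$, with $u_\varepsilon\to u_0$ in $C^1_{\rm loc}(\overline\Omega\setminus\{x_0\})$ and $\min u_\varepsilon\to-\infty$. Assume that $u_\varepsilon\le C$. This is automatic if $\limsup\|\nabla u_\varepsilon\|_2^2<\|\nabla u_0\|_2^2+8\pi$.*

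*Then $\nabla u_0(x_0)=0$ and $u_0(x_0)\ge\frac12$. If $u_0$ is nondegenerate, then $u_0(x_0)>\frac12$.*

We do not settle the conjecture for families that are unbounded in both directions.

### Method

As in [12], we glue exact radial solutions. The weighted linear theory is in the spirit of Baraket and Pacard [4]. To allow degenerate limits, we keep the low Fourier modes as free variables, as in Amann and Zehnder [3]. The reduced problem is solved by Ważewski's principle. In Theorem 1, nondegeneracy is replaced by the fact that the ground states form a real analytic set, which is a cycle mod 2 by Borel and Haefliger [5].

## 2. Notation and low modes

Write $p=1+\varepsilon$, $g=g_\varepsilon$ and $G=G_\varepsilon$, with $|\varepsilon|\le\frac14$. From $g'(s)=\lambda(1+2s^2+p|s|^p)e^{s^2+|s|^p}$ we get $g'\ge\lambda$, $|g|\le g'$, and
$$|g'(s+t)-g'(s)|\le C(1+|s|)g'(s)|t|+C|t|^{1/2}\quad\text{for }|t|\le(1+|s|)^{-1}.\tag{1}$$

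In Sections 2–7 we fix the sign of $\varepsilon$. We also fix open intervals $I'\Subset I$, with $I\Subset(\frac12,\infty)$ if $\varepsilon>0$ and $I\Subset(0,\frac12)$ if $\varepsilon<0$. Set
$$d=e^{-1/\varepsilon^2},\qquad \rho=e^{-1/\varepsilon^4}.$$
The symbol $\tilde O(A)$ denotes a quantity bounded by $d^{-C}A$. Thus $\tilde O(\rho^s)$ with $s>0$ is smaller than every power of $d$. All estimates are uniform in the parameters, for small $|\varepsilon|$.

We write $D_r(x)$ for a disc, $D_r=D_r(0)$, and $\mathsf Nf=\frac1{2\pi}\log\frac1{|\cdot|}*f$. Let $\chi(y)=\chi_*(|y|/\rho)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $D_{\rho/2}$ and to $0$ outside $D_\rho$, such that $\sqrt{1-\chi}$ is smooth.

Fix $R$ so that the limit solutions under consideration satisfy $\|u_0\|_\infty\le R-2$. Let $L$ bound $g_\varepsilon'$ on $[-R-2,R+2]$. Let $E$ be the span of the first $n$ eigenfunctions, with the $L^2$ product, and let $\Pi$ be the orthogonal projection onto $E$. Put $\mathcal K=(1-\Pi)(-\Delta)^{-1}$. Its kernel is $\Gamma/2\pi$, where
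$$\Gamma(x,z)=\log\frac1{|x-z|}+H(x,z),\qquad H\in C^\infty(\overline\Omega\times\Omega).$$
The Green functions of $\Omega$ form a precompact subset of $L^2$. We can therefore fix $n$ so large that
$$\|\mathcal K\|_{L^4\to L^\infty}\,(1+L|\Omega|^{1/4})\le\tfrac14,\qquad\lambda_{n+1}>L.\tag{2}$$

For $a\in\mathcal O=\{a\in E:\|a\|_\infty<R\}$, the contraction principle gives a unique $v_a=v_{\varepsilon,a}$ with
$$v_a=a+\mathcal Kg(v_a),\qquad\|v_a\|_\infty\le R+2.$$
It satisfies $\|v_a-a\|_\infty\le\frac14$. As an element of $C^1(\overline\Omega)$, it is continuous in $(\varepsilon,a)$ and is $C^1$ in $a$, with uniform bounds.

The derivative $J_\varepsilon'(v_a)$ vanishes on $E^\perp$. By convexity, $v_a$ minimizes $J_\varepsilon$ on $\{\Pi u=a,\ \|u\|_\infty\le R+2\}$. The function $j_\varepsilon(a)=J_\varepsilon(v_a)$ is $C^2$, with
$$\nabla j_\varepsilon(a)=-\Delta a-\Pi g(v_a).$$
Its critical points give solutions of $(P_\varepsilon)$. Conversely, $u_0=v_{0,\Pi u_0}$ for each of our limit solutions.

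## 3. The radial bubble

Put $V_\delta(y)=8\delta^2/(\delta^2+|y|^2)^2$ and $r=|y|$.

**Lemma 4.** *There is a $C^1$ family $B=B_\ell$, $\ell\in I$, of radially decreasing solutions of $-\Delta B=\chi g(B)$ in $\mathbb R^2$ such that*
$$B_\ell=m(\ell)\log(1/r)-\ell\quad\text{for }r\ge\rho.$$
*Put $\beta=B(0)$, $\delta^2=8/g'(\beta)$, $S=\chi g(B)$ and $W=\chi g'(B)$, so that $\mathsf NS=B+\ell$ and $\int S=2\pi m$. Then:*

*(a) $\beta=(e+o(1))(2\ell)^{1/\varepsilon}$, $m\beta\to2$, $|m'|\le Cm/|\varepsilon|$ and $\partial_\ell\log\delta=\tilde O(1)$. In particular, $e^{-C/|\varepsilon|}\le m\le e^{-c/|\varepsilon|}$.*

*(b) In $D_\rho$,*
$$-C\le B\le\beta,\quad r|B'|\le Cm,\quad\partial_\ell B=\tilde O(1),\quad r^2|W-V_\delta|=o(1),\quad r^{9/4}W\le\rho^2.$$
*Moreover $\int W\le C$, $\int|S|\le Cm$ and $\int SB\to4\pi$.*

*(c) $\beta(B(\delta z)-\beta)\to-\log(1+|z|^2)$ locally uniformly, and $-rB'\ge m/3$ for $r\ge\delta$. For $r\ge\rho/2$, the function $B+\ell-m\log(1/r)$ and its $\ell$-derivative are $\tilde O(\rho^2)$.*

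**Proof.** We first use $\beta$ as the parameter, with $\beta^\varepsilon/2$ in a small neighbourhood of $\overline I$. Then $e^{c/|\varepsilon|}\le\beta\le e^{C/|\varepsilon|}$. We write $O_1(A)$ for a function $h$ with $|h|+\beta|\partial_\beta h|\le CA$. Let $B$ be the radial solution with $B(0)=\beta$. Put $\varphi=\log g$ and $\kappa=\varphi'(\beta)=2\beta+p\beta^\varepsilon+1/\beta$.

*The core $r\le r_0:=\delta/\rho$.* Write $B(\delta z)=\beta+U(z)/\kappa$. Then $-\Delta U=8e^{U+q}$, where
$$q(U,\beta)=\frac{U^2}{\kappa^2}\int_0^1(1-t)\varphi''(\beta+tU/\kappa)\,dt.$$
For $|U|\le C\varepsilon^{-4}$ we have $|q|+\beta|q_\beta|\le CU^2\beta^{-2}$ and $|q_U|\le C|U|\beta^{-2}$.

We use the following fact. If $\eta$ is radial and regular, $\eta(0)=0$, and $|\Delta\eta|\le C(1+z)^{-3}(|\eta|+A)$, then
$$(1+z)|\eta'|\le C'A,\qquad|\eta|\le C'A\log(1+z).$$
Indeed, $M(z)=\sup_{s\le z}(1+s)|\eta'(s)|$ satisfies $M(z)\le C\int_0^z(1+s)^{-2}(M(s)\log(1+s)+A)\,ds$, and Gronwall's lemma applies.

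Let $U_0=-2\log(1+z^2)$. Apply the fact to $U-U_0$ with $A=\beta^{-2}$, as long as $|U-U_0|\le1$. The resulting bound shows that this condition persists up to $z=1/\rho$. Then apply the fact to $\partial_\beta U$ with $A=\beta^{-3}$. We obtain
$$U-U_0=O_1(\varepsilon^{-4}\beta^{-2}),\qquad z(U-U_0)'=O_1(\beta^{-2}).\tag{3}$$
Hence $W=(1+o(1))V_\delta$ and $\partial_\beta B=O(1)$ in the core.

Define $\mu=-rB'$ and $\nu=\mu\log(1/r)-B$. They satisfy
$$\mu'=rS,\qquad\nu'=rS\log(1/r).\tag{4}$$
We have $\log(1/\delta)=\frac12(\beta^2+\beta^p)+O_1(\log\beta)$. By (3), the values of $\mu,\nu$ at $r_0$ are
$$\mu_0=\frac{4+O_1(\beta^{-2})}\kappa=\frac2\beta\Big(1-\frac p2\beta^{\varepsilon-1}+O_1(\beta^{-2})\Big),$$
$$\nu_0=\mu_0\log\frac1\delta-\beta+O_1\Big(\frac1{\varepsilon^4\beta}\Big)=\frac{1-\varepsilon}2\beta^\varepsilon+O_1\Big(\frac1{\varepsilon^4\beta}\Big).$$

*The neck $r_0\le r\le\rho$.* Let $b=\mu_0\log(1/r)-\nu_0$. As long as $B\ge1$, we have $B\le b$, because $\mu$ increases.

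On $\{b\ge1\}$ the function $2\log r+b^2+b^p$ is convex in $\log r$. Its exponential is at most $C\rho^2$ at $r_0$, by the core estimate. The same bound holds at the radius where $b=1$, since that radius is at most $e^{-\beta/3}$. Therefore $r^2W\le C\beta^2\rho^2$ until $B$ reaches $1$. Since $|S|\le W$ and $\log(1/r_0)=\tilde O(1)$, (4) gives
$$r^2W=\tilde O(\rho^2),\qquad(\mu,\nu)=(\mu_0,\nu_0)+\tilde O(\rho^2),\qquad B=b+\tilde O(\rho^2).\tag{5}$$
After that, $W\le C$ and (5) persists as long as $|B|\le\nu_0+2$. But (5) implies $-\nu_0-o(1)\le B\le1+o(1)$ there. So (5) holds on the whole neck.

Let a dot denote $\partial_\beta$ at fixed $r$. By (4) and (5), $(\dot\mu,\dot\nu)(r_0)$ differs from $\frac d{d\beta}(\mu_0,\nu_0)$ by $\tilde O(\rho^2)$. Also $\dot S=W(\dot\mu\log(1/r)-\dot\nu)$. So $(\dot\mu,\dot\nu)$ solves a linear system whose coefficients have integral $\tilde O(\rho^2)$ over the neck, and it varies there by $\tilde O(\rho^2)$.

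Set $m=\mu(\rho)$ and $\ell=\nu(\rho)$. We have shown that
$$m=\frac2\beta+O_1(\beta^{-2}),\qquad\ell=\frac{1-\varepsilon}2\beta^\varepsilon+O_1\Big(\frac1{\varepsilon^4\beta}\Big).$$
Thus $\beta\,d\ell/d\beta=(1+o(1))\varepsilon\ell$, and we may use $\ell\in I$ as the parameter. This gives (a). Statements (b) and (c) follow from (3), (5) and the derivative estimates. ∎

Let $\mathcal Y$ be the space of functions supported in $\overline D_\rho$ with finite norm $\|f\|_{\mathcal Y}=\operatorname{ess\,sup}|y|^{3/4}|f|$. Then $\mathcal Y\subset L^{5/2}$. Put $Th(y)=h(y)-h(0)-\nabla h(0)\cdot y$.

**Lemma 5.** *We have $|T\mathsf Nf(y)|\le C\|f\|_{\mathcal Y}|y|^{5/4}$. If $\delta/\rho$ is small, then $A_\delta=\mathrm{Id}-1_{D_\rho}V_\delta T\mathsf N$ has a uniformly bounded inverse on $\mathcal Y$.*

**Proof.** First drop the support condition, and define $T\mathsf N$ by its kernel
$$\frac1{2\pi}\Big(\log\frac{|z|}{|y-z|}-\frac{y\cdot z}{|z|^2}\Big).$$
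The kernel is $O(|y|^2/|z|^2)$ for $|z|\ge2|y|$, so it is absolutely integrable against $|z|^{-3/4}$. The first claim follows by homogeneity.

By scaling, take $\delta=1$. The operator $V_1T\mathsf N$ is compact, by elliptic estimates and because $|y|^2V_1\to0$ at $0$ and at $\infty$.

Suppose that $f=V_1T\mathsf Nf$. Then $\psi=T\mathsf Nf$ is a smooth solution of $-\Delta\psi=V_1\psi$ with $|\psi|\le C|y|^{5/4}$. Its Fourier coefficients of order $\pm l$ are multiples of the regular solution
$$r^l\Big(l+\frac{1-r^2}{1+r^2}\Big).$$
This function violates the bound at $0$ if $l=0,1$, and at $\infty$ if $l\ge2$. Hence $f=0$, and $\mathrm{Id}-V_1T\mathsf N$ is invertible by the Fredholm alternative.

Inserting $1_{D_\rho}$ changes the operator by $O(\delta^2/\rho^2)$. The inverse of the new operator preserves the support condition. ∎

## 4. The finite-dimensional reduction

Fix signs $\sigma_1,\dots,\sigma_k$ and put
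$$\mathcal A_\varepsilon=\big\{(a,\xi)\in\mathcal O\times\Omega^k:\ \ell_i^0:=-\sigma_iv_a(\xi_i)\in I',\ \ |\xi_i-\xi_j|>d/2\text{ for }i\ne j\big\}.$$
On this set the $\xi_i$ stay away from $\partial\Omega$, and points with different signs stay away from each other. Let $\bar m=\max_im(\ell_i^0)$ and $\tau=\varepsilon^{-6}\bar m$.

**Proposition 6.** *There are a $C^1$ function $\Phi$ on $\mathcal A_\varepsilon$ and functions $m_i=(1+o(1))m(\ell_i^0)$ such that*
$$\nabla_a\Phi=\nabla j_\varepsilon(a)+O(\tau),\tag{6}$$
$$\frac1{2\pi}\nabla_{\xi_i}\Phi=m_i\big(\nabla|v_a|(\xi_i)+O(\tau)\big)+\sum_{j\ne i}\sigma_i\sigma_jm_im_j\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^2},\tag{7}$$
$$\Phi=j_\varepsilon(a)+\sum_i\mathcal E(\ell_i^0)+O(\tau^2),\qquad\text{where }\ \mathcal E'(\ell)=2\pi m(\ell).\tag{8}$$
*Each critical point of $\Phi$ gives a solution of $(P_\varepsilon)$. If $v_a\to u_0$ and $\xi_i\to x_i$ along critical points as $\varepsilon\to0$, these solutions form a $k$-bubble family over $u_0$ at $(x_1,\dots,x_k)$.*

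**Proof.** *Step 1: the system.* Put $v=v_a$, $\chi_i=\chi(\cdot-\xi_i)$ and $\zeta=(1-\sum\chi_i)^{1/2}$. The unknown is
$$\mathbf z=(F,\ell,f)\in L^4(\Omega)\times\mathbb R^k\times\mathcal Y^k,\qquad\|\mathbf z\|=\|F\|_4+\max|\ell_i|+\max\|f_i\|_{\mathcal Y}.$$
Let $B_i,S_i,W_i,m_i,\beta_i,\delta_i$ be the objects of Lemma 4 for $\ell=\ell_i$. Define
$$w=a+\mathcal K(\zeta F),\qquad P_i=\mathcal K\big[(S_i+f_i)(\cdot-\xi_i)\big],\qquad u=w+\sum\sigma_iP_i.$$
For $|y|\le\rho$, define $h_i$ and $\psi_i$ by
$$u(\xi_i+y)=\sigma_i(B_i+\ell_i+\mathsf Nf_i)(y)+h_i(y),\qquad\psi_i=T\mathsf Nf_i+\sigma_iTh_i.$$
We solve
$$F=\zeta g(u),\qquad\ell_i=-\sigma_ih_i(0)-\mathsf Nf_i(0),\qquad f_i=\mathcal R_i:=\chi\,[g(B_i+\psi_i)-g(B_i)].\tag{9}$$

Write this system as $\mathbf z=\mathcal T(\mathbf z)$. Here $\mathcal T_1$ and $\mathcal T_2$ are the first two right-hand sides, and
$$\mathcal T_{3,i}=A_{\delta_i}^{-1}\big(\mathcal R_i-1_{D_\rho}V_{\delta_i}T\mathsf Nf_i\big).$$
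We work on the convex set
$$\mathcal B=\big\{\|F-g(v)\|_4+\max|\ell_i-\ell_i^0|\le\tau,\ \ \|f_i\|_{\mathcal Y}\le\rho\big\}.$$
On $\mathcal B$ we have $m_i=(1+o(1))m(\ell_i^0)$, because $\tau=o(|\varepsilon|)$.

*Step 2: the potentials.* On bounded sets, $|\mathsf Nf|\le C\rho\|f\|_{\mathcal Y}$ and $|\nabla\mathsf Nf|\le C\rho^{1/4}\|f\|_{\mathcal Y}$. Also
$$P_i(x)=(B_i+\ell_i+\mathsf Nf_i)(x-\xi_i)+\frac1{2\pi}\int H(x,\xi_i+y)(S_i+f_i)(y)\,dy.$$
By Lemma 4 it follows that
$$P_i=m_i\Gamma(\cdot,\xi_i)+\tilde O(\rho)\quad\text{on }\operatorname{supp}\zeta,\tag{10}$$
$$h_i=\Big[w+\sigma_im_iH(\cdot,\xi_i)+\sum_{j\ne i}\sigma_jm_j\Gamma(\cdot,\xi_j)\Big](\xi_i+\cdot)+\tilde O(\rho)\quad\text{in }C^2(\overline D_\rho).\tag{11}$$
The first derivatives of both remainders with respect to $(\ell,f)$ are also $\tilde O(\rho)$. So is the $\xi$-derivative of the remainder in (11). On $\operatorname{supp}\zeta$ we have $|\Gamma(\cdot,\xi_i)|\le C\varepsilon^{-4}$.

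The operator $\mathcal K$ maps $L^4$ to $C^{1,1/2}(\overline\Omega)$. In $D_{\rho/2}(\xi_i)$, the function $w$ is the sum of a harmonic function and a bounded element of $E$. Also $\mathsf Nf_i\in W^{2,5/2}_{\rm loc}$. Hence $u\in W^{1,5/2}_0(\Omega)$, $h_i(0)$ and $\nabla h_i(0)$ are $C^1$ functions of $(a,\xi,\mathbf z)$, and so is $\mathcal T$.

*Step 3: contraction.* The bubble terms in (10) and (11) have sup norm $O(\bar m\varepsilon^{-4})=o(\tau)$, and their $\ell$-derivatives have sup norm $O(\bar m|\varepsilon|^{-5})=o(1)$. Using (2), we obtain
$$\|\mathcal T_1-g(v)\|_4+\max|\mathcal T_{2,i}-\ell_i^0|\le\tfrac14\tau+o(\tau),$$
$$\|\partial_F(\mathcal T_1,\mathcal T_2)\|\le\tfrac14,\qquad\|\partial_{(\ell,f)}(\mathcal T_1,\mathcal T_2)\|=o(1).$$

By (11), $Th_i$ and its $\mathbf z$-derivative are $\tilde O(|y|^{3/2})$. Lemma 4(b) gives
$$\|W_i\phi\|_{\mathcal Y}\le\rho^2\sup_{D_\rho}|y|^{-3/2}|\phi|.\tag{12}$$
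By (1), $\chi g'(B_i+t\psi_i)=(1+o(1))W_i$ for $0\le t\le1$. Combining these facts with Lemma 5 and $r^2|W_i-V_{\delta_i}|=o(1)$, we find
$$\|\mathcal T_{3,i}\|_{\mathcal Y}\le o(1)\|f_i\|_{\mathcal Y}+\tilde O(\rho^2),\qquad\|\partial_{(F,f)}\mathcal T_3\|=o(1).$$

In $\partial_\ell\mathcal T_3$, the terms that come from $\delta_i$ are $\tilde O(\rho)$, and those from $h_i$ are $\tilde O(\rho^2)$. The remaining term comes from $\chi[g'(B_i+\psi_i)-g'(B_i)]\partial_\ell B_i$. By (1), this is $\tilde O(W_i|\psi_i|+|\psi_i|^{1/2})$, so its norm is $\tilde O(\rho)$.

Thus $\mathcal T$ is a $\frac12$-contraction of $\mathcal B$ into its interior. By the implicit function theorem, its fixed point is $C^1$ in $(a,\xi)$. We define $\Phi(a,\xi)=J_\varepsilon(u)$ at the fixed point.

*Step 4: dependence on the parameters.* At the fixed point $F$ is bounded. Therefore
$$\|F\partial_\xi\zeta\|_4+\|g(u)\partial_\xi\zeta\|_4+\|\zeta\nabla B_i(\cdot-\xi_i)\|_4\le C\rho^{-1/2}.$$
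At fixed $\mathbf z$ we have $\partial_{\xi_i}P_i=-\nabla B_i(\cdot-\xi_i)+O(1)$. It follows that $\partial_\xi(\mathcal T_1,\mathcal T_2)=\tilde O(\rho^{-1/2})$.

The $C^{1,1/2}$ bound on $w$ and interior estimates for harmonic functions give $|T[\nabla w(\xi_i+\cdot)]|\le C\rho^{-1}|y|^{3/2}$ on $D_\rho$. Hence $\partial_\xi Th_i=\tilde O(\rho^{-1}|y|^{3/2})$, and (12) gives $\partial_\xi\mathcal T_3=\tilde O(\rho)$. Also $\partial_a\mathcal T=O(1)$.

So the fixed point satisfies $\partial_\xi\mathbf z=\tilde O(\rho^{-1/2})$ and $\partial_a\mathbf z=O(1)$. The total derivatives of $u$ therefore satisfy, uniformly in $\Omega$,
$$\partial_{\xi_i}u=-\sigma_i\nabla B_i(\cdot-\xi_i)+\tilde O(\rho^{-1/2}),\qquad\partial_au=\tilde O(1).\tag{13}$$

*Step 5: the gradient of $\Phi$.* Put $c_i=\nabla u(\xi_i)$ and $|c|=\max|c_i|$. The second equation in (9) says that
$$u(\xi_i+y)=\sigma_i(B_i+\psi_i)(y)+c_i\cdot y.$$
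Since $\|w-v\|_{C^1}=O(\tau)$, (11) gives
$$c_i=\nabla v(\xi_i)-\sum_{j\ne i}\sigma_jm_j\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^2}+O(\tau)=\tilde O(1).\tag{14}$$

By (9), $u=a+\mathcal K\Sigma$ with $\Sigma=\zeta^2g(u)+\sum\chi_i\,g\big(u-c_i\cdot(x-\xi_i)\big)$. Using (1), we get
$$-\Delta u-g(u)=\mathbf e-\sum_i\widehat W_i\,c_i\cdot(x-\xi_i),\tag{15}$$
where $\mathbf e=-\Delta a-\Pi\Sigma\in E$ and $\widehat W_i=(1+\tilde O(\rho^{1/2}))W_i(\cdot-\xi_i)$. Since $\|\Sigma-g(v)\|_1=O(\tau)$, we have $\mathbf e=\nabla j_\varepsilon(a)+O(\tau)$.

Integration by parts gives
$$\int W_i\,(c_i\cdot y)\nabla B_i\,dy=-2\pi m_ic_i+O(\rho^2|c|).$$
Test (15) against the derivatives in (13), using $\Pi u=a$ and $\int W_i\le C$. The result is
$$\nabla_{\xi_i}\Phi=-2\pi\sigma_im_ic_i+\tilde O(\rho^{1/2}|c|),\qquad\nabla_a\Phi=\mathbf e+\tilde O(\rho|c|).$$
Together with (14), this proves (6) and (7).

At a critical point, the first identity forces $c=0$, because $1/m_i=\tilde O(1)$. The second then forces $\mathbf e=0$. By (15), $u$ solves $(P_\varepsilon)$.

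*Step 6: the energy.* We have $\int\nabla w\cdot\nabla P_i=\int\zeta^2g(u)P_i$. By Step 2,
$$\int|\nabla P_i|^2=\int S_i\mathsf NS_i+O(\tau^2),\qquad\int\nabla P_i\cdot\nabla P_j=O(\tau^2)\quad(i\ne j).$$
On $\operatorname{supp}\zeta$ we have $G(u)=G(w)+g(u)\sum\sigma_iP_i+O(\tau^2)$. Also $\int\chi_iG(u)=\int\chi G(B_i)+\tilde O(\rho)$. The terms linear in $P_i$ cancel, and so
$$\Phi=J_\varepsilon(w)+\sum\mathcal E(\ell_i)+O(\tau^2),\qquad\mathcal E(\ell):=\frac12\int S\,\mathsf NS-\int\chi G(B).$$
Since $\mathsf NS=B+\ell$, we have $\mathcal E'=\int S(\partial_\ell B+1)-\int S\,\partial_\ell B=2\pi m$. Since $w-v\in E^\perp$, we have $J_\varepsilon(w)=j_\varepsilon(a)+O(\tau^2)$. As $|\ell_i-\ell_i^0|\le\tau$, this proves (8).

*Step 7: the shape of the solution.* Property 1 of a $k$-bubble family follows from Steps 2 and 6 and from $\int S_iB_i\to4\pi$.

On $D_\rho$, the function $\sigma_iu(\xi_i+\cdot)-B_i$ vanishes at $0$ and has gradient $\tilde O(1)$. With Lemma 4, this gives property 2. It also shows that $\sigma_iu(\xi_i+\cdot)$ is positive on $D_{\delta_i}$ and strictly decreasing along rays for $\delta_i\le r\le\rho$, because $-B_i'\ge m_i/(3\rho)$ there.

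If $u_0>0$, then $u>0$ outside the discs $D_\rho(\xi_i)$. This follows from (10), the $C^1$ convergence near $\partial\Omega$, and Hopf's lemma. Property 3 follows. ∎

## 5. Two tools for finding critical points

The first tool is a form of Ważewski's principle. Let $Q=\{h_\alpha\le0\text{ for all }\alpha\}$ be a compact subset of a manifold, defined by finitely many $C^1$ functions. Label each face $Q\cap\{h_\alpha=0\}$ as an *entrance* or an *exit*, and let $Q^-$ be the union of the exits.

Let $\Phi$ be $C^1$ near $Q$. A vector $X$ at $x\in Q$ is called *good* if $d\Phi(X)<0$, $dh_\alpha(X)<0$ for every entrance containing $x$, and $dh_\alpha(X)>0$ for every exit containing $x$.

**Lemma 7.** *Suppose that $\Phi$ has no critical point in $Q$ and that every point of every face has a good vector. Then $Q^-$ is a strong deformation retract of $Q$.*

**Proof.** Away from the faces, $-\nabla\Phi$ is good. The conditions are open and convex, so a partition of unity gives a smooth field of good vectors. Along its flow, $\Phi$ decreases at a uniform rate in $Q$, so every orbit leaves $Q$. An orbit stays in $Q$ until it reaches $Q^-$, and then leaves at once. The exit time is therefore continuous, and flowing up to that time gives the deformation. ∎

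The second tool shows that near-collisions can be treated as exits, even when the $m_i$ have very different sizes.

**Lemma 8.** *Let $Y$ be a fixed bounded Lipschitz vector field. Let $(a,\xi)\in\mathcal A_\varepsilon$ satisfy $\min_{i\ne j}|\xi_i-\xi_j|=d$. For small $|\varepsilon|$ there is $X=(X_1,\dots,X_k)$ such that $\nabla_\xi\Phi\cdot X<0$, $|X_i-Y(\xi_i)|\le2$, and*
$$(X_i-X_j)\cdot(\xi_i-\xi_j)<0\quad\text{whenever }|\xi_i-\xi_j|=d.$$

**Proof.** Let $\Lambda=\exp(|\varepsilon|^{-3/2})$. By the pigeonhole principle there is $r=d\Lambda^q$, with $0\le q\le k^2$, such that no mutual distance lies in $(r,\Lambda r]$. Then $|\xi_i-\xi_j|\le r$ defines an equivalence relation $i\sim j$, and equivalent indices have the same sign.

Choose a representative in each class, and write $i^*$ for the representative of the class of $i$. Set $X_i=Y(\xi_{i^*})-(\xi_i-\xi_{i^*})/r$. By (7),
$$\frac r{2\pi}\nabla_\xi\Phi\cdot X=-\sum_{i<j,\ i\sim j}m_im_j+O(r+\Lambda^{-1}).$$
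This is negative, because the sum is nonempty and $m_i\ge e^{-C/|\varepsilon|}$. The other properties are immediate. ∎

## 6. Proof of Theorem 2

**Boxes around the points.** Let $x$ be a critical point of $u_0$ with $u_0(x)\ne0$. Near $x$, the function $|u_0|$ is analytic and has negative Laplacian. The splitting lemma gives analytic coordinates $(s,t)$, centred at $x$, in which
$$|u_0|=|u_0(x)|-s^2+\varsigma t^q,\qquad\varsigma\in\{0,\pm1\},\quad q\ge2.\tag{16}$$
The point is stable exactly when $\varsigma\ne0$ and $q$ is even.

Let $\mathcal D_i$ be a small closed coordinate square centred at $x_i$. We use the same square for equal points and disjoint squares otherwise. Put $\sigma_i=-\operatorname{sgn}u_0(x_i)$, and choose $I'$ to contain the values of $|u_0|$ on the squares.

On each square let $Y=s\partial_s-\varsigma t\partial_t$. This field is transversal to the sides, and
$$Y\cdot\nabla|u_0|=-2s^2-qt^q\le-2c_*<0\quad\text{on }\partial\mathcal D_i.$$
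A side is an exit if $Y$ points outward there, and an entrance otherwise.

**A block around $a_0=\Pi u_0$.** The point $a_0$ is an isolated critical point of $j_0$. By (2), $J_0$ is strictly convex along $E^\perp$ near $u_0$. Contracting the fibres linearly onto $v_{0,a}$ therefore gives $C_*(j_0,a_0)\cong C_*(J_0,u_0)\ne0$.

Take a closed ball $\mathcal U$ centred at $a_0$ that contains no other critical point. Take it so small that, for $a\in\mathcal U$ and small $|\varepsilon|$, we have $-\sigma_iv_a\in I'$ on $\mathcal D_i$ and $Y\cdot\nabla|v_a|\le-c_*$ on $\partial\mathcal D_i$. Let $\vartheta\ge0$ be smooth, equal to $0$ near $a_0$ and to $1$ near $\partial\mathcal U$. For a small fixed $\eta>0$, put
$$N=\{a\in\mathcal U:-\eta\le j_0(a)-j_0(a_0)\le\eta-3\eta\vartheta(a)\}.$$
The field $-\nabla j_0$ points strictly inward on the upper face, which is an entrance. It points strictly outward on the lower face $N^-$, which is an exit. Thus $(N,N^-)$ is a Gromoll–Meyer pair, and $H_*(N,N^-)\cong C_*(j_0,a_0)\ne0$; see [6, Chapter I, §5].

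**Good vectors.** Let
$$\widehat Q=N\times\prod\mathcal D_i,\qquad Q=\widehat Q\cap\{|\xi_i-\xi_j|\ge d\text{ for }i\ne j\}.$$
The collision faces $|\xi_i-\xi_j|=d$ are exits. At a point of a face we define $(X_a,X_\xi)$ as follows.

If $a$ lies on a face of $N$, let $X_a=-\nabla j_0(a)$. Then $\nabla_a\Phi\cdot X_a<0$ by (6). Otherwise let $X_a=0$.

If $\xi$ lies on a collision face, take $X_\xi$ from Lemma 8, applied to a large fixed multiple of $Y$. It also has the correct direction on the sides of the squares.

If $\xi$ lies on no collision face, join $i$ and $j$ when $|\xi_i-\xi_j|\le|\varepsilon|$, and consider the components of this graph. If a component contains an index $i^*$ with $\xi_{i^*}\in\partial\mathcal D_{i^*}$, choose one such index and set $X_i=Y(\xi_{i^*})$ on the whole component. On the other components set $X_i=0$. In (7), the interactions within a component cancel, and the other interactions acting on $i$ are $O(m_i\bar m/|\varepsilon|)=o(m_i)$. So each moving component contributes at most $-\pi c_*\sum m_i<0$ to $d\Phi$, the sum being over that component.

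In all cases $(X_a,X_\xi)$ is good.

**Topology.** Suppose that $\Phi$ has no critical point in $Q$. Extend the deformation of Lemma 7 by the identity to $\widehat Q$. This gives $H_*(\widehat Q,\widehat Q^-)=0$, where $\widehat Q^-=Q^-\cup(\widehat Q\setminus Q)$.

Write $\prod\mathcal D_i=\mathcal C\times\mathcal C'$, where $\mathcal C$ is the cube of those coordinates whose sides are exits. These include all the $s_i$. Fix an interior point $z_*\in\mathcal C$ whose coordinates $s_i$ are pairwise distinct. For small $|\varepsilon|$, all mutual distances exceed $d$ on $\{z_*\}\times\mathcal C'$. So the inclusion at $0\in\mathcal C'$ and the projection give maps of pairs
$$(N,N^-)\times(\mathcal C,\partial\mathcal C)\longrightarrow(\widehat Q,\widehat Q^-)\longrightarrow(N,N^-)\times(\mathcal C,\mathcal C\setminus\{z_*\}).$$
By the Künneth formula, the composition induces an isomorphism between nonzero homology groups. This is a contradiction.

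Hence $\Phi$ has a critical point in $Q$ for all small $|\varepsilon|$. The squares and $N$ can be taken arbitrarily small. A diagonal argument and Proposition 6 finish the proof. ∎

## 7. Proof of Theorem 1

By [1], for $0<\lambda<\lambda_1$ the Nehari level $\mathfrak c_0$ of $J_0$ lies in $(0,2\pi)$ and is attained by a positive solution, and the Palais–Smale condition holds below $2\pi$. So $\mathcal M$ is nonempty and compact in $H^1_0$. By Trudinger's inequality and elliptic regularity, it is compact in $C^1(\overline\Omega)$.

### 7.1. The ranges of $\lambda$

Let $\phi_1>0$ be the first eigenfunction. If $u\in\mathcal M$ and $\max u\le\frac12$, testing the equation with $\phi_1$ gives $\lambda_1<\lambda e^{3/4}$. This proves the claim in (a).

For (b), the bound $G_0(s)\ge\lambda(s^2/2+|s|^3/3)$ gives $\mathfrak c_0\le\max_{t>0}J_0(t\phi_1)\to0$ as $\lambda\uparrow\lambda_1$. For each $\eta>0$ we have $sg_0(s)\le\eta+C_\eta(\frac12sg_0(s)-G_0(s))$. Hence $\|\nabla u\|_2^2\le\eta|\Omega|+C_\eta\mathfrak c_0$ on $\mathcal M$. So the ground states tend to $0$ in $H_0^1$, and then uniformly by the Moser–Trudinger inequality.

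Now fix $\lambda$ as in the theorem. Take all $\sigma_i=-1$, and choose $I'\supset\{\max u:u\in\mathcal M\}$.

### 7.2. Analytic structure

We use three classical facts.

* **(F1)** If $h$ is analytic on an analytic manifold, then near each point $x$ we have $|\nabla h|\ge|h-h(x)|^\theta$ for some $\theta<1$ (Łojasiewicz [11]).
* **(F2)** Globally subanalytic sets are closed under first-order definitions. A positive globally subanalytic function on $(0,\varepsilon_0)$ is bounded below near $0$ by a power of the variable. If $\omega(x,t)$ is globally subanalytic, there is a finite set of exponents such that, for each $x$, either $\omega(x,t)=0$ for all small $t>0$, or $\omega(x,t)\sim c(x)t^r$ as $t\downarrow0$ with $c(x)\ne0$ and $r$ in that set ([8, 13]).
* **(F3)** A real analytic set has a locally finite triangulation, and the sum of its simplices of top dimension is a cycle mod 2 ([5, 11]).

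Let $Z_0=\Pi\mathcal M$. We claim that $v_{\varepsilon,a}$ and $j_\varepsilon(a)$ are jointly analytic in $(\varepsilon,a)$ near $\{0\}\times Z_0$.

Let $C_0^1$ be the space of $C^1(\overline\Omega)$ functions vanishing on $\partial\Omega$. The map $v\mapsto v/\phi_1$ is bounded from $C^1_0$ to $C(\overline\Omega)$. By Hopf's lemma, $\mathcal M$ lies in the open cone $\{\inf v/\phi_1>0\}$. On this cone,
$$v^{1+\varepsilon}=\phi_1^{1+\varepsilon}\exp\big((1+\varepsilon)\log(v/\phi_1)\big)$$
is analytic in $(\varepsilon,v)$ with values in $C(\overline\Omega)$. Hence so are $g_\varepsilon(v)$ and $G_\varepsilon(v)=\int_0^1g_\varepsilon(tv)v\,dt$. For $v\in\mathcal M$, the operator $\mathrm{Id}-\mathcal Kg_0'(v)$ is Fredholm of index zero on $C_0^1$, and it is injective by (2). The analytic implicit function theorem proves the claim.

Let $u\in\mathcal M$ and $b=\Pi u$. Then $j_0(tb)\le J_0(tu)$ near $t=1$, with equality at $t=1$. Hence $D^2j_0(b)[b,b]\le J_0''(u)[u,u]<0$.

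Choose a neighbourhood $\mathcal U$ of $Z_0$ that is a finite union of closed balls. Take it so small that, near $\mathcal U$ and for small $|\varepsilon|$, analyticity holds, $v_b>0$, and $D^2j_\varepsilon(b)[b,b]\le-c<0$. Then
$$\mathcal N_\varepsilon=\{b\in\mathcal U:\nabla j_\varepsilon(b)\cdot b=0\}$$
is, in the interior of $\mathcal U$, an analytic hypersurface transversal to rays. We write $\nabla^{\mathcal N}$ for the gradient along it. Let $\mathfrak c_\varepsilon=\min_{\mathcal N_\varepsilon}j_\varepsilon$, and let $Z=Z_\varepsilon$ be the set of minimizers.

Since $\nabla j_\varepsilon(b)\cdot b=J_\varepsilon'(v_b)[v_b]$, this notation agrees with the earlier one at $\varepsilon=0$. By the implicit function theorem and compactness, $\mathfrak c_\varepsilon\to\mathfrak c_0$, and points of $\mathcal N_\varepsilon$ with $j_\varepsilon\le\mathfrak c_\varepsilon+o(1)$ approach $Z_0$. In particular, $Z$ is a compact analytic subset of the interior of $\mathcal U$.

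**Lemma 9.** *There are $\theta\in(0,1)$ and $K>0$ such that, for small $\varepsilon\ne0$,*
$$|\nabla^{\mathcal N}j_\varepsilon|\ge(j_\varepsilon-\mathfrak c_\varepsilon)^\theta\quad\text{on }\ \mathcal N_\varepsilon\cap\{j_\varepsilon<\mathfrak c_\varepsilon+|\varepsilon|^K\}.$$

**Proof.** The function
$$\omega(\varepsilon,t)=\inf\big(\{1\}\cup\{|\nabla^{\mathcal N}j_\varepsilon(b)|:b\in\mathcal N_\varepsilon,\ j_\varepsilon(b)=\mathfrak c_\varepsilon+t\}\big)$$
is globally subanalytic. By (F1) and the compactness of $Z$, for each fixed small $\varepsilon$ it is positive for small $t>0$, and its leading exponent in $t$ is less than $1$. By (F2), only finitely many exponents occur. Choose $\theta\in(0,1)$ larger than all of them. Then
$$t_0(\varepsilon)=\sup\{t_1\le1:\omega(\varepsilon,t)\ge t^\theta\text{ for }0<t<t_1\}$$
is positive and globally subanalytic. By (F2), it is at least $|\varepsilon|^K$ for some $K$. ∎

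### 7.3. The reduced energy near $Z$

Put
$$M=\max_{b\in Z}\max_\Omega v_b,\qquad m_*=m(M).$$
The number $M$ stays in a compact subset of $I'$, so $m_*\le e^{-c/|\varepsilon|}$. Fix $\gamma\in(1,1/\theta)$ and let
$$N=\{b\in\mathcal N_\varepsilon:j_\varepsilon(b)\le\mathfrak c_\varepsilon+m_*^\gamma\}.$$

By Lemma 9, the orbit of $-\nabla^{\mathcal N}j_\varepsilon$ starting at $b\in N$ has length at most $(j_\varepsilon(b)-\mathfrak c_\varepsilon)^{1-\theta}/(1-\theta)$, and the orbits converge uniformly. Their limits define a continuous retraction $\mathsf r:N\to Z$ with $|\mathsf r(b)-b|=o(\varepsilon^2)$.

The map $(b,s)\mapsto a=(1+s)b$ is a local diffeomorphism. It therefore suffices to find a critical point of $\Phi$ as a function of $(b,s,\xi)$. On $\mathcal N_\varepsilon$, Taylor's formula gives
$$j_\varepsilon((1+s)b)=j_\varepsilon(b)-s^2A(b,s),\qquad A\ge c>0,\quad\|A\|_{C^1}\le C.\tag{17}$$

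Consider the compact set $\mathcal W$ defined by
$$b\in N,\qquad|\xi_i-\xi_j|\ge d\ \ (i\neq j),\qquad|s|\le\sqrt{m_*},\qquad v_b(\xi_i)\ge M-|\varepsilon|^{3/2}.$$
Put $\Delta_i=M-v_{\mathsf r(b)}(\xi_i)\ge0$. On $\mathcal W$ we have
$$\ell_i^0=M-\Delta_i+o(\varepsilon^2)=M+O(|\varepsilon|^{3/2}).$$
So these parameters lie in $\mathcal A_\varepsilon$. By Lemma 4(a), $m=(1+o(1))m_*$ between $\ell_i^0$ and $M$. Now (8) and (17) give
$$\Psi:=\frac{\mathfrak c_\varepsilon+k\mathcal E(M)-\Phi}{2\pi m_*}=\frac{As^2}{2\pi m_*}+(1+o(1))\sum_i\Delta_i+o(\varepsilon^2).\tag{18}$$

The set $Z$ need not have the same dimension everywhere, so we select a suitable part of it. For $t>0$ let
$$Z(t)=\{b\in Z:\max v_b>M-t\}.$$
These sets are nonempty, open in $Z$, and increasing in $t$. Their dimensions are less than $n$. Hence there is $t=(4k)^q\varepsilon^2$, with $0\le q<n$, such that
$$\dim Z(t)=\dim Z(4kt).\tag{19}$$

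Let $Q=\mathcal W\cap\{\Psi\le2kt\}$. By (18), on $Q$ we have
$$s^2\le C\varepsilon^2m_*,\qquad\Delta_i\le3kt.\tag{20}$$
So the last two constraints defining $\mathcal W$ are never active on $Q$. We declare the face $j_\varepsilon(b)=\mathfrak c_\varepsilon+m_*^\gamma$ to be an entrance. The collision faces and the face $\Psi=2kt$ are exits.

Good vectors exist at all points of the faces. On the entrance, (6) and (17) give
$$\nabla_b\Phi=\nabla^{\mathcal N}j_\varepsilon(b)+O(\varepsilon^{-6}m_*),\qquad|\nabla^{\mathcal N}j_\varepsilon(b)|\ge m_*^{\gamma\theta}\gg\varepsilon^{-6}m_*.$$
There we use $X_b=-\nabla^{\mathcal N}j_\varepsilon$. On a collision face we use Lemma 8 with $Y=0$. At a point on both kinds of face we add the two vectors. Every vector that decreases $\Phi$ points outward on $\{\Psi=2kt\}$. At a point that lies only on this last face, $-\nabla\Phi$ is good unless the point is critical.

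### 7.4. Conclusion

Suppose that $\Phi$ has no critical point in $Q$. Lemma 7 gives a deformation $(\mathcal H_\varrho)_{0\le\varrho\le1}$ of $Q$ onto $Q^-$. The relative boundary of $Q$ in $N\times\mathbb R^{1+2k}$ lies in $Q^-$. So the deformation extends continuously, by the identity, to $N\times\mathbb R^{1+2k}$.

Triangulate the analytic set $Z(4kt)$. By (19), there is $b_*\in Z(t)$ in the interior of a simplex of top dimension. Choose points $\xi_{*,i}$ within $O(d)$ of a maximum point of $v_{b_*}$, at mutual distances at least $2d$. Put $x_*=(b_*,0,\xi_*)$ and $\hat{\mathsf r}=\mathsf r\times\mathrm{id}$. By (18), $\Psi\le(1+o(1))kt$ on the fibre $\hat{\mathsf r}^{-1}(x_*)$. Hence
$$\hat{\mathsf r}^{-1}(x_*)\subset Q\setminus Q^-.\tag{21}$$

Let $\mathcal X=Z\times\mathbb R^{1+2k}$. Let $\mathcal X_0=Z(4kt)\times\mathbb R^{1+2k}$, which is open in $\mathcal X$, and put $D=\dim\mathcal X_0$. By (20), the compact set $Q_0=Q\cap\mathcal X$ lies in $\mathcal X_0$. By (F3), $\mathcal X_0$ carries a locally finite $D$-cycle mod 2 that generates the local homology at $x_*$. So the inclusion induces a nonzero map
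$$H_D(\mathcal X_0,\mathcal X_0\setminus Q_0;\mathbb Z_2)\longrightarrow H_D(\mathcal X,\mathcal X\setminus\{x_*\};\mathbb Z_2).$$

On the other hand, $\hat{\mathsf r}\circ\mathcal H_\varrho$ is a homotopy of maps of these pairs, starting at the inclusion. By (21), its final map omits $x_*$, and so induces zero. This is a contradiction.

Thus $\Phi$ has a critical point in $Q$. Along a subsequence, $v_a\to u_0\in\mathcal M$ and $\xi_i\to x_i$. Since $\max v_{\mathsf r(b)}\le M$ and $\Delta_i\to0$, each $x_i$ is a global maximum point of $u_0$. Proposition 6 completes the proof. ∎

## 8. Proof of Theorem 3

Put $u=-u_\varepsilon$ and $u^\pm=\max(\pm u,0)$.

First suppose that the energy bound in the statement holds. Then
$$\|\nabla u\|_2^2=\|\nabla u^+\|_2^2+\|\nabla(u^--u_0)\|_2^2+\|\nabla u_0\|_2^2+o(1).$$
If one of the first two terms stays below some constant less than $4\pi$, Moser's inequality bounds the corresponding $g(u^\pm)$ in some $L^q$ with $q>1$. Kato's inequality $-\Delta u^\pm\le g(u^\pm)$ then bounds $u^\pm$. Since $\max u^+\to\infty$, the first term has lower limit at least $4\pi$. So the second has upper limit less than $4\pi$, and $u^-$ is bounded. From now on we use only $u\ge-C$.

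**Decomposition.** By Hopf's lemma, the set $\{u>0\}$ shrinks to $x_0$. Write $u=w+P$, where
$$w=(-\Delta)^{-1}g(-u^-),\qquad P=(-\Delta)^{-1}g(u^+).$$
Put $d\nu=g(u^+)\,dx$ and $\mathfrak m=\nu(\Omega)>0$. The function $w$ is nonpositive and subharmonic. By dominated convergence, $w\to-u_0$ in $C^1(\overline\Omega)$. Hence $P\to0$ away from $x_0$, and so $\mathfrak m\to0$.

Since $|\min(w+P,0)-w|\le P$, we have $-\Delta w=g_0(w)+O(\varepsilon+P)$. Also $\|P\|_4\le C\mathfrak m$. If $u_0$ is nondegenerate, it follows that
$$\|w+u_0\|_{C^1}\le C(\varepsilon+\mathfrak m).\tag{22}$$

**An estimate at each peak.** We use Suzuki's inequality [15]: if $h\in C^2(\overline D_r)$, $-\Delta h\le e^h$ and $\Sigma(r)=\int_{D_r}e^h<8\pi$, then
$$h(0)\le\bar h(r)-2\log\big(1-\Sigma(r)/8\pi\big).$$
Here a bar denotes the circular mean. By Jensen's inequality, $\Sigma'\ge2\pi re^{h(0)}(1-\Sigma/8\pi)^2$ as long as $\Sigma<8\pi$. Integrating gives
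$$\Sigma(r)\ge\frac{8\pi r^2}{\delta^2+r^2},\qquad\delta^2=8e^{-h(0)}.\tag{23}$$

Let $\omega$ be any component of $\{u>0\}$, and let $\beta=\max_\omega u=u(x_\omega)$. Testing the equation with $u1_\omega$ and using Poincaré's inequality shows that $\beta\to\infty$, uniformly in $\omega$.

The function $\varphi=\log g$ is convex and increasing on $[1,\infty)$. Let $\Theta$ be a narrow even mollification of $t\mapsto\max(t,\varphi(1)+1)$. Put $\tilde\varphi=\Theta\circ\varphi$, extended as a constant for $s\le1$. Then $\tilde\varphi$ is smooth, convex and nondecreasing, it equals $\varphi$ for large $s$, and $g\le e^{\tilde\varphi}\le g+C$ on $[0,\infty)$.

Let $\kappa=\varphi'(\beta)$. The function $h=\tilde\varphi(u1_\omega)+\log\kappa$ is $C^2$ and satisfies $-\Delta h\le e^h$. Since $u\ge-C$, we also have $g(u)\ge e^h/\kappa-C$. Apply (23) around $x_\omega$, where $\delta^2=8/(\kappa g(\beta))$, and integrate the equation for $u$. This gives
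$$\bar u(r)\le\beta-\frac2\kappa\log\Big(1+\frac{r^2}{\delta^2}\Big)+Cr^2.$$
Take $r=\beta^{-1/2}$. Since $\kappa\beta=2\beta^2+p\beta^p+1$, for large $\beta$ we obtain
$$-\kappa\,\bar u(r)\ge(1-\varepsilon)\beta^{1+\varepsilon}+\log\beta.$$

Fix any $K>0$. Eventually,
$$\kappa(\tfrac12+K\varepsilon)\le\beta(1+2K\varepsilon)+2\beta^\varepsilon+1\le(1-\varepsilon)\beta^{1+\varepsilon}+\log\beta.$$
The last inequality is clear if $\beta^\varepsilon>2$. If $\beta^\varepsilon\le2$, it follows from $\beta^\varepsilon\ge1+\varepsilon\log\beta$. So $-\bar u(r)\ge\frac12+K\varepsilon$.

Also $\bar P(r)\ge K\mathfrak m$ eventually, because the Green function tends to infinity as both of its arguments tend to $x_0$. Since $w(x_\omega)\le\bar w(r)$, we conclude that eventually, for every $\omega$,
$$-w(x_\omega)\ge\tfrac12+K(\varepsilon+\mathfrak m).\tag{24}$$
In particular, $u_0(x_0)\ge\frac12$.

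**A balancing identity.** We use Ding's isoperimetric argument (see [7]). The function $\mathfrak m(t)=\int_{\{u>t\}}g(u)$ equals $\int_{\{u=t\}}|\nabla u|$ for almost every $t>0$. The coarea formula, the Cauchy–Schwarz inequality and the isoperimetric inequality give $-(\mathfrak m(t)^2)'\ge8\pi g(t)|\{u>t\}|$. Hence $\int G(u^+)\le\mathfrak m^2/8\pi$.

Let $X$ be a fixed smooth vector field near $x_0$. Then
$$\int X\cdot\nabla u\,d\nu=-\int G(u^+)\operatorname{div}X=O(\mathfrak m^2).$$
Symmetrizing the Green representation gives $\int X\cdot\nabla P\,d\nu=O(\mathfrak m^2)$. Therefore
$$\Big|\int X\cdot\nabla u_0\,d\nu\Big|\le C\mathfrak m\big(\mathfrak m+\|w+u_0\|_{C^1}\big).\tag{25}$$
Taking $X$ constant gives $\nabla u_0(x_0)=0$.

**The equality case.** Suppose that $u_0$ is nondegenerate and $u_0(x_0)=\frac12$.

Let $R_\omega=\sup_{x\in\omega}|x-x_\omega|$. On $\omega$ we have $P\ge-w\ge\frac14$. Every circle about $x_\omega$ of radius $t<R_\omega$ meets $\omega$, so
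$$\frac14\le\frac1{2\pi}\int\log\frac C{\big|\,t-|z-x_\omega|\,\big|}\,d\nu(z).$$
Averaging over $t\in(0,R_\omega)$ gives $1\le C\mathfrak m\log(C/R_\omega)$. Thus $R_\omega\le\mathfrak m$ eventually. By (22) and (24),
$$u_0-\tfrac12\ge(K-C)(\varepsilon+\mathfrak m)\quad\text{on }\{u>0\},$$
with $C$ independent of $K$.

In the coordinates (16), the field $X=\frac s2\partial_s+\frac tq\partial_t$ satisfies $X\cdot\nabla u_0=u_0-\frac12$. Now (22) and (25) give $K-C\le C'$, with $C'$ also independent of $K$. Since $K$ is arbitrary, this is a contradiction. ∎

## References

1. Adimurthi, *Existence of positive solutions of the semilinear Dirichlet problem with critical growth for the $n$-Laplacian*, Ann. Scuola Norm. Sup. Pisa 17 (1990).
2. Adimurthi, S. L. Yadava, *Multiplicity results for semilinear elliptic equations in a bounded domain of $\mathbb R^2$ involving critical exponents*, Ann. Scuola Norm. Sup. Pisa 17 (1990).
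3. H. Amann, E. Zehnder, *Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations*, Ann. Scuola Norm. Sup. Pisa 7 (1980).
4. S. Baraket, F. Pacard, *Construction of singular limits for a semilinear elliptic equation in dimension 2*, Calc. Var. PDE 6 (1998).
5. A. Borel, A. Haefliger, *La classe d'homologie fondamentale d'un espace analytique*, Bull. Soc. Math. France 89 (1961), 461–513.
6. K.-C. Chang, *Infinite Dimensional Morse Theory and Multiple Solution Problems*, Birkhäuser, 1993.
7. W. Chen, C. Li, *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. 63 (1991).
8. L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).
9. M. Grossi, G. Mancini, D. Naimen, A. Pistoia, *Bubbling nodal solutions for a large perturbation of the Moser–Trudinger equation on planar domains*, arXiv:1903.02060.
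10. M. Grossi, D. Naimen, *Blow-up analysis for nodal radial solutions in Moser–Trudinger critical equations in $\mathbb R^2$*, arXiv:1706.09223.
11. S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS notes, 1965; and *Triangulation of semi-analytic sets*, Ann. Scuola Norm. Sup. Pisa 18 (1964).
12. L. Martinazzi, P.-D. Thizy, J. Vétois, *Sign-changing blow-up for the Moser–Trudinger equation*, arXiv:2104.04959.
13. C. Miller, *Expansions of the real field with power functions*, Ann. Pure Appl. Logic 68 (1994).
14. D. Naimen, *Concentration profile, energy, and weak limits of radial solutions to semilinear elliptic equations with Trudinger–Moser critical nonlinearities*, arXiv:2008.09373.
15. T. Suzuki, *Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 9 (1992).
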